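# Quantum Memristors with Feedback on Quantum Computers at Near-Optimal Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a digital quantum algorithm for networks of quantum memristors whose damping is controlled by their own measurement history. Each device carries a continuous memory variable driven by a weak measurement. The damping rates, couplings and state equations may depend nonlinearly, and even discontinuously, on nearby memories. For $N$ devices on a lattice, the algorithm outputs a sampled memory history together with the conditional state at time $T$, with error $\varepsilon$, using $NT\,\mathrm{polylog}(NT/\varepsilon)$ local gates. This is optimal up to polylogarithmic factors. Such a bound was known for finite-dimensional lattice Lindbladians, which include memristors with a prescribed decay rate. We establish it for bounded, local, diffusive measurements with feedback.

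## I. Introduction

A memristor is a resistor whose conductance depends on an internal variable $\mu$ that records the past of the signal [1],

$$
I=G(\mu)V,\qquad \dot\mu=f(\mu,V).
$$

Pfeiffer *et al.* quantized these relations by measuring the voltage continuously, integrating the record into $\mu$, and letting $\mu$ control the damping [2]. Superconducting designs [3] and photonic devices [4] followed, and recent work considers devices that share their memories [5].

Guo *et al.* brought quantum memristors to digital quantum computers [6]. Their collision model uses one auxiliary qubit per device and time step, and they tested it on one and two devices. Its decay rate is a prescribed function of time, so the simulated device does not respond to its own history.

The model of Ref. [6] is a time-dependent Lindblad equation, and much faster algorithms are now available for such equations. Costs polylogarithmic in $1/\varepsilon$ go back to Ref. [7]. The near-optimal count $NT\,\mathrm{polylog}(NT/\varepsilon)$ for lattice Hamiltonians [8] was recently extended to lattice Lindbladians [9–11], including time-dependent ones [10]. Reference [10] also bounds the oracle queries of adaptive protocols, although its gate bound concerns finite-dimensional Lindbladians. Other algorithms use jump trajectories or generate trajectories for presampled noise [12].

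These gate bounds do not cover the feedback of Ref. [2]. The memory is a continuous diffusing variable. On a grid of spacing $a$ it hops at rate $a^{-2}$, so applying a Lindblad algorithm to the grid costs a power of the resolution. Compressing the environment by photon number, as in Refs. [7,9], also fails. For example, the sign of an integrated quadrature, applied to the vacuum, has weight of order $k^{-1/2}$ on states with more than $k$ photons.

Here we show that feedback can nevertheless be simulated at near-optimal cost. We use a collision that acts only when the future of the record is still in the vacuum, which keeps the noise bounded however rough the feedback is. We store the record on a binary tree, where both the memory variable and the latest emission can be found in logarithmically many steps. To our knowledge, the resulting precision scaling is new even for one memristor with threshold feedback.

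Several ingredients have precedents. The collision is a discrete form of vacuum-adapted stochastic calculus [13]. The tree is Lévy's construction of Brownian motion, used for interval sums in Ref. [14], and we store it like a compressed oracle [15]. Forward and backward local evolutions come from Ref. [8], and were applied to a shared environment in Refs. [9,10]. Inclusion–exclusion and complex deformations appear in Ref. [10], and truncated series in Ref. [16].

Section II defines the model and states the result. Section III constructs the circuit, first for one memory and then for the network. Section IV concludes. The appendices treat discretization and state preparation.

## II. Two-level quantum memristors with feedback

Place $N$ qubits on a box of $\mathbb Z^D$, with $D$ fixed and $\hbar=1$. As in Ref. [6], the voltage of device $j$ is represented by $\sigma_j^y$. We monitor it with strength $\kappa$, following Ref. [2]:

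$$
\begin{aligned}
d\rho={}&-i[H(t,\mu),\rho]\,dt+\sum_j\Big(\kappa\,\mathcal D[\sigma_j^y]+\Gamma_j(t,\mu)\,\mathcal D[\sigma_j^-]\Big)\rho\,dt\\
&+\sqrt\kappa\sum_j\big(\{\sigma_j^y,\rho\}-2\langle\sigma_j^y\rangle\rho\big)\,dW_j,\\
d\mu_j={}&\big(f_j(t,\mu)+2\sqrt\kappa\,\langle\sigma_j^y\rangle\big)dt+dW_j .
\end{aligned}\tag{1}
$$

Here $\mathcal D[c]\rho=c\rho c^\dagger-\frac12\{c^\dagger c,\rho\}$, and the $W_j$ are independent Wiener processes. The master equation of Ref. [6] is the case $\kappa=0$ with coefficients independent of $\mu$.

To see the memristive law, write $H=\frac\omega2\sum_j\sigma_j^z+H_{\rm int}$ and $V_j=\langle\sigma_j^y\rangle$. Define $I_j$ as $\omega\langle\sigma_j^x\rangle$ minus the drift of $V_j$. Equation (1) gives

$$
I_j=\tfrac12\Gamma_j(t,\mu)V_j-i\langle[H_{\rm int},\sigma_j^y]\rangle .
$$

Ohm's law therefore holds in every state exactly when the coupling commutes with $\sigma_j^y$. Our algorithm does not need this restriction.

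We treat Eq. (1) as part of a larger class. Attach a bounded number of channels to each site, $n=O(N)$ in total. Channel $j$ has a real variable $\mu_j$, an operator $c_j(t,\mu)$ and a Hermitian operator $h_j(t,\mu)$. Consider

$$
d\psi=K\psi\,dt+\sum_jc_j\psi\,d\mu_j,\qquad K=-\sum_j\Big(ih_j+\tfrac12c_j^\dagger c_j\Big),\tag{2}
$$

where the $\mu_j-\mu_j(0)$ are independent Wiener processes under a reference measure $\mathbb P_0$.

We use the standard interpretation of this equation [17]. For bounded adapted coefficients it has a unique solution, and $\|\psi_t\|^2$ is a martingale of mean one. Under the physical measure $\mathbb P=\|\psi_T\|^2\,\mathbb P_0$, the normalized state obeys the diffusive stochastic master equation, and

$$
d\mu_j=\langle c_j+c_j^\dagger\rangle\,dt+dW_j .\tag{3}
$$

Equation (1) is obtained with $H=\sum_jh_j$ and two channels per qubit. The first has $c=\sqrt\kappa\,\sigma_j^y+f_j/2$, where the real scalar $f_j/2$ changes only the drift in Eq. (3). The second has $c=\sqrt{\Gamma_j}\,\sigma_j^-$, and its record is ignored.

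Let $T$ be a positive integer, $\Lambda\ge1$, $0<\varepsilon<1$ and $L=\log(2NT\Lambda/\varepsilon)$. We make three assumptions.

1. **Locality.** The operators $c_j,h_j$ have norm at most one. They act on sites, and depend on memories, within a fixed distance $r$ of channel $j$.
2. **Piecewise regularity.** For each $j$, at most $\Lambda$ switching times and $\Lambda$ hyperplanes in the local memory variables divide the arguments into cells. On each open cell, $c_j$ and $h_j$ are Hölder continuous with exponent $1/2$ and constant $\Lambda$. They may jump between cells.
3. **Computability.** On each unit time interval, Boolean circuits of size $\mathrm{poly}(p+L)$ evaluate their entries to accuracy $2^{-p}$ on $p$-bit dyadic arguments. The initial memories are dyadic numbers with $O(L)$ bits.

Other constant norm bounds reduce to these by rescaling $t$ and $\mu$. The assumptions allow piecewise Lipschitz rates, thresholds, nonlinear drifts $f_j$ and feedback between neighbors. They also allow any efficiently computable function of $b$-bit readings of the memories, with $\log\Lambda=O(b)$.

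At each time $t=1,\dots,T$, we report which of at most $\Lambda$ prescribed intervals contains $\mu_j(t)$. The interval label is assumed computable as in assumption 3. With $\mathbf r$ the list of these readouts, the target channel is

$$
\mathcal M:\ |\psi_0\rangle\langle\psi_0|\longmapsto
\mathbb E_0\big[\,|\mathbf r\rangle\langle\mathbf r|\otimes|\psi_T\rangle\langle\psi_T|\,\big].
$$

**Theorem.** *Under assumptions 1–3, a circuit with $NT\,\mathrm{poly}(L)$ nearest-neighbor one- and two-qubit gates implements $\mathcal M$ to diamond-norm error $\varepsilon$. It has depth $T\,\mathrm{poly}(L)$ and uses $\mathrm{poly}(L)$ resettable auxiliary qubits per site.*

Setting $c_j=0$ gives closed lattices. For $T\le4^N$, some bounded, piecewise constant Hamiltonians on a chain require $\widetilde\Omega(NT)$ gates at constant error [8]. The gate count is thus optimal in the worst case up to polylogarithmic factors.

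Below, $C$ denotes constants depending only on the fixed local parameters. A block encoding of $A$ with normalization $\alpha$ is a unitary whose block on auxiliary qubits in $|0\rangle$ is $A/\alpha$.

## III. Quantum circuits for memristive dynamics

### A. Collision model with memory

Choose a time step $\delta$ that is a power of $1/4$. Group the steps into segments of duration $\tau=M\delta\le1$, with $M$ a power of two. Set $m=\delta^{-4}$ and $Q=2Mm$.

Within a segment, each channel has an array of $M$ registers with values $x_s\in\mathbb Z_Q$, one for each step $s$. The circuit will store these arrays only in compressed form. Let $\Pr$ be the binomial distribution of $m$ fair coins, and define

$$
\xi=\frac{2x-m}{\sqrt m},\qquad |e_0\rangle=\sum_x\sqrt{\Pr(x)}\,|x\rangle,\qquad |e_1\rangle=\xi|e_0\rangle .
$$

These two states are orthonormal, and we call $|e_0\rangle$ the vacuum.

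The discrete memory $\hat\mu_j$ at step $s$ is its value at the start of the segment plus $\sqrt\delta\sum_{s'<s}\xi_{j,s'}$. Sums of the $x$ values are taken modulo $Q$, which has no effect on the support of the vacuum. Let $c_{j,s}$ and $h_{j,s}$ be the coefficients evaluated at $\hat\mu$ and at the starting time of step $s$. They are diagonal in registers earlier than $s$ and act trivially on the other registers.

Let $E_{j,s}$ project registers $s,\dots,M$ of channel $j$ onto the vacuum, with $E_{j,M+1}=1$. Define the emission operator

$$
P_{j,s}=|e_1\rangle\langle e_0|_{j,s}\;E_{j,s+1}.
$$

It commutes with $c_{j,s}$. Its range lies in that of $E_{j,s+1}-E_{j,s}$, and these projectors are mutually orthogonal. Hence

$$
P_{j,s'}^\dagger P_{j,s}=0\quad(s'\ne s),\qquad \sum_sP_{j,s}P_{j,s}^\dagger\le1 .\tag{4}
$$

One collision is the unitary

$$
g_{j,s}=e^{X_{j,s}},\qquad X_{j,s}=\sqrt\delta\,\big(c_{j,s}P_{j,s}-c_{j,s}^\dagger P_{j,s}^\dagger\big)-i\delta h_{j,s}.
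$$

For a set $S$ of channels, let $U_S$ apply all $g_{j,s}$ with $j\in S$, in increasing lexicographic order of $(s,j)$.

A segment of the collision model starts with vacuum arrays and applies $U=U_{\{1,\dots,n\}}$. It then measures each total $\sum_sx_{j,s}$, updates $\hat\mu$, and discards the arrays. Readouts are taken from $\hat\mu$ at integer times.

**Lemma 1.** *The collision model is within $Cn^2T\Lambda\,\delta^{1/32}$ of $\mathcal M$ in diamond norm.*

The proof is in Appendix A. The slow rate is harmless, because our cost will depend on $\delta$ only through $\log(1/\delta)$.

### B. A single memory

We drop the channel index and use $\perp=Q-1$ as a blank value. An *array call* is one of two operations, with addresses held in quantum work registers. It either swaps a work register with an addressed array register, or flips a bit if all registers in an address range are blank.

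**Lemma 2.** *There is a unitary encoding of the array that maps the vacuum to the all-blank state. In this encoding, each of the following can be implemented to error $\eta$ with $\mathrm{polylog}(Q/\eta)$ gates and array calls:*

*(i) adding $\sum_{s'<s}x_{s'}$ to a work register, controlled on $s\le M+1$;*

*(ii) a block encoding of $P_s$, controlled on $s$;*

*(iii) a block encoding of $J=\sum_s|s\rangle\otimes P_s^\dagger$.*

*Both block encodings have normalization one.*

*Proof.* Let $|\beta_k\rangle$ have the square roots of the binomial probabilities for $2^km$ coins as amplitudes, so that $|\beta_0\rangle=|e_0\rangle$. Let $F_k$ be the reflection that exchanges the orthogonal states $|\beta_k\rangle$ and $|\perp\rangle$.

For $k\ge1$, define a two-register unitary $\Sigma_k$ as follows. First apply $|a,b\rangle\mapsto|a+b,b\rangle$. Then, controlled on $y=a+b$, apply to the second register the reflection exchanging $|\perp\rangle$ with

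$$
|\theta_{k,y}\rangle=\sum_b\sqrt{\Pr(b\mid a+b=y)}\,|b\rangle .
$$

Here $a$ and $b$ are independent binomials with $2^{k-1}m$ coins each. For $y>2^km$, omit the reflection. Then $\Sigma_k|\beta_{k-1},\beta_{k-1}\rangle=|\beta_k,\perp\rangle$, so

$$
R_k=(F_k\otimes1)\,\Sigma_k\,(F_{k-1}\otimes F_{k-1})
$$

fixes $|\perp,\perp\rangle$. Appendix B implements these reflections and prepares $|e_1\rangle$ with $\mathrm{polylog}(Q/\eta)$ gates.

Encode a single register with $F_0$. Encode a dyadic interval of length $2^k$ by encoding its two halves and then applying $R_k$ to their first registers. Induction on $k$ gives two facts:

- The vacuum of an interval is mapped to its all-blank state.
- Applying $F_k$ to the first register of an encoded interval exposes the sum of its original values.

Let $\Omega_s$ undo the $\log_2M$ gates $R_k$ on the intervals containing $s$, starting with the largest. After $\Omega_s$, register $s$ and the sibling intervals along its path are separately encoded. The left siblings partition the steps before $s$, and the right siblings partition the steps after it.

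For (i), apply $\Omega_s$, expose and add the sums of the left siblings, and undo the changes to the array. For $s=M+1$, expose the sum at the root.

For (ii), note that $F_0|e_1\rangle=|e_1\rangle$. The encoded emission operator is therefore

$$
\Omega_s^\dagger\,\big(|e_1\rangle\langle\perp|_s\otimes\Pi_{>s}\big)\,\Omega_s ,\tag{5}
$$

where $\Pi_{>s}$ projects onto blank registers after $s$. This projector is tested with one array call.

For (iii), descend the tree coherently. At the current interval, undo $R_k$ and test whether its right half is entirely blank. Go left if it is and right otherwise, recording the choice as the next bit of $s$.

Each test commutes with all later gates of the descent. Indeed, a later gate either acts outside the tested interval, or acts inside it and preserves its all-blank state. The branch labeled $s$ therefore applies $\Omega_s$ followed by all the test projectors.

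The tests from left moves multiply to $\Pi_{>s}$. Those from right moves require certain intervals containing $s$ to be nonblank. Now apply the block encoding of $|\perp\rangle\langle e_1|$ to register $s$. Since $\langle e_1|\perp\rangle=0$, it makes the right-move tests redundant. Finally apply $\Omega_s^\dagger$. Branch $s$ has undergone the adjoint of Eq. (5), as required. ∎

An initially blank array has at most $q$ nonblank registers after $q$ calls. We can therefore store it as a sorted, padded list of at most $q$ address–value pairs. Each call is a reversible operation on this list and costs $\mathrm{poly}(q\log Q)$ gates. This compression is exact and imposes no cutoff on photon number.

### C. Small groups of memristors

**Lemma 3.** *There is a constant $c_0>0$ with the following property. If $|S|\sqrt\tau\le c_0$, then $U_S$ and $U_S^\dagger$ can be implemented to error $\eta$, on arbitrary encoded inputs, with $\mathrm{poly}(|S|,L,\log(Q/\eta))$ gates and array calls.*

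*Proof.* By Lemma 2(i), we can compute the local memories, evaluate the constant-size matrices $c_{j,s}$ and $h_{j,s}$, and uncompute. This gives block encodings with constant normalization, controlled on $s$. With Lemma 2(ii), the same holds for $X_{j,s}/\sqrt\delta$.

Write

$$
g_{j,s}=1+\sqrt\delta\,P_{j,s}c_{j,s}-\sqrt\delta\,c_{j,s}^\dagger P_{j,s}^\dagger+\delta A_{j,s},
$$

$$
A_{j,s}=-ih_{j,s}+\sum_{k\ge2}\frac{\delta^{k/2-1}}{k!}\big(X_{j,s}/\sqrt\delta\big)^k .
$$

Truncating this series gives a block encoding of $A_{j,s}$ with constant normalization. Let $C_0$ bound the normalizations of $c_{j,s}$ and $A_{j,s}$.

Each of the three nonidentity terms of $g_{j,s}$ has the form $C_0\sqrt\tau\,O_sB_sI_s$:

| Term | $O_s$ | $B_s$ | $I_s$ |
|---|---|---|---|
| emission | $P_{j,s}$ | $c_{j,s}/C_0$ | $M^{-1/2}$ |
| absorption | $M^{-1/2}$ | $-c_{j,s}^\dagger/C_0$ | $P_{j,s}^\dagger$ |
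| remainder | $M^{-1/2}$ | $\sqrt\tau A_{j,s}/C_0$ | $M^{-1/2}$ |

Introduce a clock register and the operators

$$
\mathsf I=\sum_s|s\rangle\otimes I_s,\qquad
\mathsf B=\sum_s|s\rangle\langle s|\otimes B_s,\qquad
\mathsf O=\sum_s\langle s|\otimes O_s .
$$

All three have block encodings with normalization one. The map $\mathsf I$ is either a uniform clock preparation or $J$, and $\mathsf O$ is the adjoint of one of these.

Expand $U_S$ in the number $k$ of nonidentity terms. A *word* specifies the channel $j_i$ and the type of each term. Its contribution is $(C_0\sqrt\tau)^k$ times

$$
\sum_{(s_1,j_1)<\dots<(s_k,j_k)}\big(O^{(k)}_{s_k}B^{(k)}_{s_k}I^{(k)}_{s_k}\big)\cdots\big(O^{(1)}_{s_1}B^{(1)}_{s_1}I^{(1)}_{s_1}\big).\tag{6}
$$

If an emission is immediately followed by an absorption in the same channel, the word vanishes by Eq. (4). We assign such words the zero operator.

In every other word, $I^{(i+1)}$ commutes with $O^{(i)}$, since one is a scalar or they act on different arrays. We may thus create clock $i+1$ before removing clock $i$. With $\Theta_i$ the projector onto $(s_i,j_i)<(s_{i+1},j_{i+1})$, Eq. (6) becomes

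$$
\mathsf O_k\mathsf B_k\,\big(\mathsf O_{k-1}\Theta_{k-1}\mathsf I_k\big)\,\mathsf B_{k-1}\cdots\big(\mathsf O_1\Theta_1\mathsf I_2\big)\,\mathsf B_1\mathsf I_1 .
$$

This is a product of $O(k)$ block-encoded contractions.

There are $(3|S|)^k$ words of length $k$. With $c_0=1/(6C_0)$, their total weight is at most $2^{-k}$. Truncate at $k=O(\log(1/\eta))$ and take a linear combination of the words, padding its normalization to two. The resulting block is within $O(\eta)$ of $U_S/2$.

Because $U_S$ is unitary, one round of robust oblivious amplitude amplification implements it with error $O(\eta)$ [16]. The adjoint block encoding gives $U_S^\dagger$. ∎

### D. Interaction between many memristors

We now assemble $U$ from small groups. For complex numbers $z=(z_j)$, define $U_S(z)$ by replacing each $X_{j,s}$ with $z_jX_{j,s}$. A step-by-step norm bound would grow like $e^{M\sqrt\delta}$ for each channel. The next lemma removes the dependence on $\delta$.

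**Lemma 4.** *If $\lambda\ge1$, $|z_j|\le\lambda$ and $\lambda^2\tau\le1$, then $\|U_S(z)^{\pm1}\|\le e^{C_1|S|}$, where $C_1$ is an absolute constant.*

*Proof.* Set $Z_{j,s}=2-E_{j,s}$ and $\Pi=E_{j,s+1}-E_{j,s}$. Then $Z_{j,s+1}Z_{j,s}^{-1}=1-\Pi/2$.

For a unit vector $u$, put $p=\|\Pi u\|$ and $v=(1-\Pi/2)u$. We have $\|v\|^2=1-3p^2/4$ and $\|P_{j,s}^\dagger v\|\le p/2$. Suppressing indices, it follows that

$$
|\langle v,(cP-c^\dagger P^\dagger)v\rangle|\le2\|P^\dagger v\|\,\|v\|\le p .
$$

Expanding the exponential and maximizing over $p$ gives

$$
\|e^{z_jX_{j,s}}v\|^2\le1-\tfrac34p^2+2\lambda\sqrt\delta\,p+C\lambda^2\delta\le1+C'\lambda^2\delta .\tag{7}
$$

During the evolution, use the weighted norm $\|\prod_{j\in S}Z_{j,s_j}\psi\|$, where $s_j$ is the next step of channel $j$. Collision $(j,s)$ commutes with $Z_{j,s+1}$. It also commutes with $Z_{k,s}$ and $Z_{k,s+1}$ for $k\ne j$, since its coefficients involve only earlier registers.

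By Eq. (7), each collision multiplies the weighted norm by at most $e^{C'\lambda^2\delta}$. The initial weight has norm at most $2^{|S|}$, and the final weight is the identity. Hence

$$
\|U_S(z)\|\le2^{|S|}e^{C'\lambda^2\tau|S|}.
$$

Finally, $U_S(z)^{-1}=U_S(\bar z)^\dagger$, because each $X_{j,s}$ is anti-Hermitian. ∎

Join two channels when their collisions share a site or an array. This graph has degree at most a constant $\Delta\ge1$. For $S\subseteq\{1,\dots,k-1\}$, define

$$
Y_k(S)=U_{S\cup\{k\}}U_S^\dagger,\qquad Y_k=Y_k(\{1,\dots,k-1\}).
$$

The product telescopes: $U=Y_n\cdots Y_1$. Let $S_k$ contain the channels $j<k$ within graph distance $\ell$ of $k$.

**Lemma 5.** *There is a constant $\tau_0>0$ such that $\|Y_k-Y_k(S_k)\|\le C2^{-\ell}$ whenever $\tau\le\tau_0$.*

*Proof.* By inclusion–exclusion,

$$
Y_k(S)=\sum_{S'\subseteq S}\Phi(S'),\qquad
\Phi(S)=\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}\,Y_k(S').
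$$

Suppose that $S\cup\{k\}$ is disconnected. Evolutions on components not containing $k$ cancel in every $Y_k(S')$. The alternating sum then gives $\Phi(S)=0$.

For general $S$, deform the evolutions with $z_k=1$, using inverses in place of adjoints. The resulting $\Phi(S;z)$ is entire, and it vanishes whenever $z_j=0$ for some $j\in S$. It is therefore divisible by $\prod_{j\in S}z_j$. The maximum principle on $|z_j|\le\lambda$ and Lemma 4 give

$$
\|\Phi(S)\|\le\lambda^{-|S|}\,2^{|S|}\,e^{C_1(2|S|+1)} .
$$

At most $\Delta^{2a}$ connected sets of size $a+1$ contain $k$, since each is traced by a walk of length $2a$. Choose $\lambda=4\Delta^2e^{2C_1}$ and $\tau_0=\lambda^{-2}$. The terms with $|S|=a$ then have total norm at most $e^{C_1}2^{-a}$.

Every nonzero term with $|S|\le\ell$ has $S\subseteq S_k$. Summing over $a>\ell$ proves the claim. ∎

**Proof of the theorem.** Choose $\delta=(\varepsilon/2nT\Lambda)^{\Theta(1)}$ small enough that Lemma 1 gives error at most $\varepsilon/3$. There are at most $T/\delta$ segments. By Lemma 5, some $\ell=O(L)$ allows us to replace every $Y_k$ by $Y_k(S_k)$ at total error $\varepsilon/3$.

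Since $|S_k|=O(\ell^D)$, we can choose a power of two $\tau=\Theta(\ell^{-2D})$ satisfying the hypotheses of Lemmas 3 and 5. Taking $\delta$ small enough ensures $\tau\ge\delta$, and $\log Q=O(L)$.

Implement each $Y_k(S_k)$ by two uses of Lemma 3, and read the totals by Lemma 2(i). An accuracy $\eta=c\,\varepsilon\delta/(nT)$, with $c$ a small constant, contributes at most another $\varepsilon/3$.

Within a segment, each array takes part in $O(\ell^D)$ groups and so receives $\mathrm{poly}(L)$ calls. Its sorted list needs $\mathrm{poly}(L)$ qubits, which are reset when the segment ends. Each group lies in a box of side $O(\ell)$, so nearest-neighbor routing costs a further factor $\mathrm{poly}(L)$.

Color the channels with $O(\ell^D)$ colors so that boxes of the same color are disjoint, and number the channels color by color. Groups of one color then run in parallel. A segment takes $N\,\mathrm{poly}(L)$ gates and depth $\mathrm{poly}(L)$, and there are $T/\tau=T\,\mathrm{poly}(L)$ segments. ∎

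## IV. Conclusion

Networks of quantum memristors with continuous measurement feedback can be simulated with a gate count nearly linear in their spacetime volume and polylogarithmic in the precision. The circuit produces the memory history jointly with the conditional state. It therefore retains the correlations between conductance and voltage that a prescribed decay rate omits.

The proof applies unchanged to sites of any fixed dimension, and it allows noncommuting monitored operators. When the coefficients do not depend on the memories, it recovers the known scaling for lattice Lindbladians [9–11].

The result is asymptotic, and we have not optimized the power of $L$. It does not cover untruncated oscillators, explicit feedback delays, or the ensemble-averaged feedback used to model photonic devices [4].

## Appendix A: Discretization error

We prove Lemma 1. We may assume $n\sqrt\delta\le1$ and $T\delta\le1$, since otherwise the bound is trivial. All estimates allow an arbitrary reference system.

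*Coupling the models.* Under $\mathbb P_0$, the increment of $\mu_j$ during one step is $\sqrt\delta\,\gamma_j$, with $\gamma_j$ standard normal. Obtain $\xi_j$ from $\gamma_j$ by the quantile transformation. Tusnády's inequality [18] gives

$$
|\xi_j-\gamma_j|\le m^{-1/2}(2+\gamma_j^2/4)=\delta^2(2+\gamma_j^2/4).\tag{A1}
$$

Let $\hat\mu(t)$ be the discrete memory at the start of the step containing $t$. Let $\hat c_j,\hat h_j,\hat K$ be the corresponding frozen coefficients, which are adapted. Denote by $\psi'$ the solution of Eq. (2) with these coefficients.

In the collision model, the current and later registers of a channel are in the vacuum when its collision occurs. The collision sends $|e_0\rangle$ to $|e_0\rangle a_j+|e_1\rangle b_j$, where

$$
a_j=1-\delta\big(i\hat h_j+\tfrac12\hat c_j^\dagger\hat c_j\big)+O(\delta^{3/2}),\qquad
b_j=\sqrt\delta\,\hat c_j+O(\delta^{3/2}).
$$

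The model is thus described by a random vector $\varphi$ that is multiplied in each step by

$$
\hat G=(a_n+\xi_nb_n)\cdots(a_1+\xi_1b_1).
$$

All three processes $\psi,\psi',\varphi$ have norm one in $L^2(\mathbb P_0)$.

*Freezing the coefficients.* Under $\mathbb P$, each $\mu_j$ is a Wiener process plus a drift bounded by two. In particular, $\mathbb E\gamma_j^2\le C$. Summing Eq. (A1) over the steps gives

$$
\mathbb E|\mu_j(t)-\hat\mu_j(t)|\le C(\sqrt\delta+T\delta^{3/2})\le C\sqrt\delta .\tag{A2}
$$

Set $w=\delta^{1/4}$. For a unit vector $u$ involving a bounded number of memories, any real $a$, and $t\ge w$,

$$
\mathbb P\big(|u\cdot\mu(t)-a|\le w\big)\le C\sqrt w .\tag{A3}
$$

To see this, condition on the past at time $t-w$. The subsequent drift moves $u\cdot\mu$ by at most $Cw$, and the Wiener increment has density at most $(2\pi w)^{-1/2}$.

Define $d_j(t)=\|c_j-\hat c_j\|+\|h_j-\hat h_j\|\le4$. Take $t\ge w$ farther than $\delta$ from every switching time of channel $j$. By Eqs. (A2) and (A3), outside an event of probability $C\Lambda\sqrt w$, the local memories are within $w$ of their frozen values and farther than $w$ from every hyperplane.

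In that case the true and frozen arguments lie in one cell, so $d_j\le C\Lambda\sqrt w$. Hence $\mathbb E\,d_j(t)^2\le C\Lambda^2\sqrt w$, except on a set of times of measure at most $w+2\Lambda\delta$.

Itô's formula gives

$$
\frac d{dt}\mathbb E_0\langle\psi,\psi'\rangle=\mathbb E_0\Big\langle\psi,\Big(K^\dagger+\hat K+\sum_jc_j^\dagger\hat c_j\Big)\psi'\Big\rangle .
$$

The operator in parentheses vanishes when the coefficients agree, and has norm at most $C\sum_jd_j$. By Cauchy–Schwarz, $\mathbb E_0[d_j\|\psi\|\|\psi'\|]\le(\mathbb E\,d_j^2)^{1/2}$. Therefore

$$
\mathbb E_0\|\psi_T-\psi'_T\|^2\le C\sum_j\int_0^T(\mathbb E\,d_j^2)^{1/2}dt\le CnT\Lambda\,\delta^{1/16}.\tag{A4}
$$

*Replacing the evolution by collisions.* Condition on the past at the start of a step. For a random operator $A$, write

$$
\|A\|_*=\sup_{\|u\|=1}\big(\mathbb E_0\|Au\|^2\big)^{1/2},
$$

so that $\|\mathbb E_0A^\dagger B\|\le\|A\|_*\|B\|_*$. Let $G$ be the one-step propagator of $\psi'$. Both $G$ and $\hat G$ have the form

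$$
1+\sqrt\delta\sum_j\gamma_j\hat c_j+\delta\hat K+\Xi+\Xi',
$$

with $\mathbb E_0\Xi=0$, $\|\Xi\|_*\le Cn^2\delta$ and $\|\Xi'\|_*\le Cn^3\delta^{3/2}$.

For $G$, take $\Xi=\sum_j\int\hat c_j(G(t)-1)\,d\mu_j$ and $\Xi'=\int\hat K(G(t)-1)\,dt$. The bounds follow from the Itô isometry, $\|G(t)\|_*=1$ and $\|G(t)-1\|_*\le Cn\sqrt\delta$.

For $\hat G$, expand the product and take $\Xi=\delta\sum_{j>k}\xi_j\xi_k\hat c_j\hat c_k$. The $\xi_j$ are independent with unit variance, so the higher-order terms sum to $O((n\sqrt\delta)^3)$. Equation (A1) replaces $\xi_j$ by $\gamma_j$ in the linear term.

Multiplying the two expansions gives

$$
\mathbb E_0G^\dagger\hat G=1+\delta\Big(\hat K^\dagger+\hat K+\sum_j\hat c_j^\dagger\hat c_j\Big)+O(n^3\delta^{3/2})=1+O(n^3\delta^{3/2}).
$$

The overlap $\mathbb E_0\langle\psi',\varphi\rangle$ thus changes by at most $Cn^3\delta^{3/2}$ per step, and

$$
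\mathbb E_0\|\psi'_T-\varphi_T\|^2\le Cn^3T\sqrt\delta .\tag{A5}
$$

*Comparing the outputs.* Let $\hat{\mathbf r}$ be the discrete readouts. Applying Eqs. (A2) and (A3) to the interval endpoints gives $\mathbb P(\mathbf r\ne\hat{\mathbf r})\le CnT\Lambda\,\delta^{1/8}$.

First replace $\mathbf r$ by $\hat{\mathbf r}$, and then replace $\psi_T$ by $\varphi_T$. The two outputs differ in trace norm by at most

$$
2\,\mathbb P(\mathbf r\ne\hat{\mathbf r})+2\big(\mathbb E_0\|\psi_T-\varphi_T\|^2\big)^{1/2}.
$$

Equations (A4) and (A5) bound this by $Cn^2T\Lambda\,\delta^{1/32}$. ∎

## Appendix B: State preparation

Let $L'=\log(Q/\eta)$. Each of $|\beta_k\rangle$, $|e_1\rangle$ and $|\theta_{k,y}\rangle$ has real amplitudes $\alpha(x)$ and a scale $\sigma\ge1$ with two properties:

- The amplitudes satisfy $|\alpha(x)|\le C\sigma^{-1/2}$.
- All but $\eta^2$ of the weight lies in a known window of length $C\sigma\sqrt{L'}$.

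The respective scales are $\sigma^2=2^km$, $\sigma^2=m$ and $\sigma^2=1+\min(y,2^km-y)$. The first property follows from Stirling's formula. The second follows from Hoeffding's inequality [19], used without replacement for the hypergeometric state $|\theta_{k,y}\rangle$. Stirling's series computes the amplitudes to $O(L')$ bits in time $\mathrm{poly}(L')$, with small factorials evaluated directly.

Prepare a uniform superposition over the window, and rotate a flag qubit with amplitude $\alpha(x)\sqrt\sigma/C$. The success amplitude is $\Omega(L'^{-1/4})$. Fixed-point amplitude amplification [20] then prepares $|\alpha\rangle$, with its correct phase, to error $O(\eta)$ using $\mathrm{poly}(L')$ gates. These bounds are uniform in $y$, so the preparation can be controlled on $y$.

Finally, prepare $|\chi\rangle=(|\perp\rangle-|\alpha\rangle)/\sqrt2$ with a control qubit, and erase that qubit by testing for $\perp$. The operator $1-2|\chi\rangle\langle\chi|$ is the required reflection.
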